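\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\sd}{\mathsf d}
\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\V}{\mathcal V}
\newcommand{\tV}{\tilde{\mathcal V}}

\title{A short proof of the Gaussian approximation\\ in noisy lossy source coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the Gaussian approximation of Kostina and Verd\'u, with its $O(\log k)$ remainder, for lossy compression of a discrete memoryless source observed through a noisy channel. The converse is Markov's inequality applied to a perturbation of the Kuhn--Tucker conditions, which linear programming duality supplies. The achievability covers each source type with one explicit joint type. Neither part needs the rate-distortion function to be smooth in the source distribution. The proof also isolates a degenerate case in which the original statement is false: the dispersion is correct, but the remainder is of order at least $k^{1/3}$. We establish the logarithmic remainder in all other cases.
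\end{abstract}

\section{Introduction}
Suppose that a source $S^k$ must be reproduced by a compressor that never sees it, and works instead from the output $X^k$ of a memoryless channel driven by $S^k$. Let $M^\star(k,d,\epsilon)$ be the smallest number of messages for which the distortion between $S^k$ and its reproduction $Z^k$ exceeds $d$ with probability at most $\epsilon$.

Dobrushin and Tsybakov \cite{dobrushin} identified the rate-distortion function $R(d)$ of this problem with that of a noiseless problem in which $X^k$ is the source. The second-order term of noiseless compression was found by Ingber and Kochman \cite{ingber} and by Kostina and Verd\'u \cite{kv12}. For noisy compression with finite alphabets, the main theorem of Kostina and Verd\'u \cite[Theorem 5]{kv16} states that
\begin{equation}
\log M^\star(k,d,\epsilon)=kR(d)+\sqrt{k\tV(d)}\,Q^{-1}(\epsilon)+O(\log k), \label{main}
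\end{equation}
where $Q$ is the standard Gaussian tail function and $\tV(d)$ is the noiseless dispersion plus a term due to the channel.

The converse in \cite{kv16} uses a mixture over conditional types, a theorem from \cite{thesis} on minimizing the distribution function of a sum, and Taylor expansions of the rate-distortion function, its slope and a variance around the source distribution. The achievability writes the random coding error as an integral over quantiles, and expands a mismatched rate-distortion problem for each quantile and each source type.

Zhou and Motani \cite[Section 4.4]{zhoumotani} survey the result and ask for another proof. Yang et al.\ \cite{yang} extend it to the case in which $X^k$ must be reproduced too. Li and Li \cite{lili} recover the achievability of the dispersion from a general theory of Gaussian couplings of types and the Poisson matching lemma, and do not treat converses. In related problems, Zhou \cite{zhou} finds the Wyner--Ziv second-order term up to $o(\sqrt k)$, and Tan \cite{tan} finds the noiseless third-order term without smoothness or uniqueness assumptions.

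In this paper, we prove \eqref{main} while keeping a single slope and a single test channel fixed throughout. The excess distortion event is exactly
\begin{equation}
J+N>L, \label{event}
\end{equation}
where $J$ is an i.i.d.\ sum that the code cannot influence, $L$ is the accumulated information density of $(X^k,Z^k)$, and $N$ is a sum of terms that are independent and centered given $(X^k,Z^k)$. The difficulty is that the code can steer the conditional variance of $N$. We show that it pays for doing so with a loss in $L$ that cancels the possible gain. This follows from a single-letter inequality, Lemma \ref{lem:perturb}, which replaces both the optimization over conditional types and the expansions in the source distribution. Beyond the Kuhn--Tucker conditions, we use only the four textbook facts in Appendix \ref{appx:aux}.

One correction to \eqref{main} is needed. It can happen that the channel contributes no variance under the optimal test channel, but does contribute through an unused reproduction letter that meets the Kuhn--Tucker condition with equality. We call such a problem \emph{exotic}, after the channels of \cite{ppv} for which an analogous letter produces a $k^{1/3}$ term. We determine exactly when \eqref{main} holds for exotic problems, and exhibit one that satisfies all the assumptions of \cite{kv16} and violates \eqref{main}. Thus \eqref{main} is proved here in every case of \cite[Theorem 5]{kv16} in which it is true.

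Several ingredients are borrowed. Lemma \ref{lem:markov} is the change of measure behind the converses in \cite{kv12,kv16}, and Lemma \ref{lem:cover} is type covering \cite{berger,ck}. Adapting the joint type to the source type appears in \cite{ingber,kv16} and, as a local perturbation of the optimal test channel, in \cite{lili}. Representing the channel noise by an independent Gaussian variable is from \cite{kv16}. We have not seen Lemma \ref{lem:perturb}, its use in the converse, or the counterexample elsewhere.

Section \ref{sec:defn} sets up the notation and derives \eqref{event}. Sections \ref{sec:C} and \ref{sec:A} bound $L$ from above and from below, and Section \ref{sec:2order} combines the two bounds into \eqref{main}. The counterexample is in Section \ref{sec:ex}. It and Appendix \ref{appx:exotic} concern only exotic problems.

\section{Definitions}
\label{sec:defn}
A code with $M$ messages is a pair of possibly random mappings $X^k\to U\to Z^k$ with $U\in\{1,\ldots,M\}$. Logarithms are natural. We assume the following.
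\begin{enumerate}[(i)]
\item The pairs $(S_i,X_i)$ are independent copies of $(\sS,\sX)$, and $\sd(s^k,z^k)=\frac1k\sum_{i}\sd(s_i,z_i)$.
\item The alphabets $\mathcal S$, $\mathcal A$, $\hat{\mathcal S}$ of the source, the observation and the reproduction are finite, and $\sd$ is finite-valued.\footnote{The proof in \cite[Appendix D]{kv16} also takes $\sd$ to be finite. We discard the letters of $\mathcal A$ that have probability zero.}
\item $d_{\min}<d<d_{\max}$, where $\bar\sd(a,b)=\E{\sd(\sS,b)|\sX=a}$, $d_{\min}=\E{\min_b\bar\sd(\sX,b)}$ and $d_{\max}=\min_b\E{\bar\sd(\sX,b)}$.
\end{enumerate}
Write $P=P_{\sX}$ and
\begin{equation}
R=R(d)=\min_{P_{\sZ|\sX}\colon\E{\bar\sd(\sX,\sZ)}\le d}I(\sX;\sZ).
\end{equation}
Fix a minimizer $W=P_{\sZ^\star|\sX}$, with output distribution $q$ and with $\sS-\sX-\sZ^\star$. Let $\lambda=-R'(d)$ and
\begin{align}
\jmath(a)&=-\log\sum_bq(b)e^{\lambda d-\lambda\bar\sd(a,b)},\\
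\imath(a,b)&=\jmath(a)+\lambda d-\lambda\bar\sd(a,b),\label{idef}\\
B_b(a)&=P(a)e^{\imath(a,b)}.
\end{align}
The classical Kuhn--Tucker conditions \cite[Theorem 9.4.1 and Corollary 9.4.1]{gallager} say that $R>0$, that $\lambda$ exists and is positive, that $\E{\jmath(\sX)}=R$, and that
\begin{equation}
W(b|a)=q(b)e^{\imath(a,b)},\qquad\sum_aB_b(a)\le1, \label{KT}
\end{equation}
with equality in the last relation if $q(b)>0$. We call $b$ \emph{tight} if equality holds. Note that $W(b|a)>0$ whenever $q(b)>0$.

The noisy $\sd$-tilted information of \cite{kv16} is
\begin{equation}
\tilde\jmath(s,a,b)=\imath(a,b)+\lambda\sd(s,b)-\lambda d=\jmath(a)+\nu(s,a,b),
\end{equation}
where $\nu(s,a,b)=\lambda(\sd(s,b)-\bar\sd(a,b))$. Put
\begin{equation}
w(a,b)=\E{\nu(\sS,a,b)^2|\sX=a},\quad\sigma^2=\E{w(\sX,\sZ^\star)},
\end{equation}
and $\V=\Var{\jmath(\sX)}$. Since $\nu$ has zero mean given $(\sX,\sZ^\star)$, the noisy rate-dispersion function is
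\begin{equation}
\tV=\tV(d)=\Var{\tilde\jmath(\sS,\sX,\sZ^\star)}=\V+\sigma^2.
\end{equation}
Our last assumption only asks that this number be well defined.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item All optimal test channels give the same value of $\sigma^2$.
\end{enumerate}

To describe the optimal test channels, write $\langle T,f\rangle=\sum_{a,b}T(a,b)f(a,b)$ and $\langle B_b,f\rangle=\sum_aB_b(a)f(a,b)$. Expanding the logarithms shows that every distribution $T$ on $\mathcal A\times\hat{\mathcal S}$, with mutual information $I(T)$, satisfies
\begin{equation}
I(T)+D(T_{\sX}\|P)=\langle T,\imath\rangle+\sum_bT_{\sZ}(b)D(T_{\sX|\sZ=b}\|B_b). \label{identity}
\end{equation}
By \eqref{KT}, each divergence on the right is nonnegative, and it vanishes only if $T_{\sX|\sZ=b}=B_b$. If $T_{\sX}=P$, then $\langle T,\imath\rangle=R+\lambda(d-\langle T,\bar\sd\rangle)$. Hence the optimal joint distributions are exactly $T(a,b)=r(b)B_b(a)$, where $r\ge0$ is supported on the tight letters and
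\begin{equation}
\sum_br(b)B_b=P,\qquad\sum_br(b)\langle B_b,\imath-R\rangle=0. \label{polytope}
\end{equation}

\begin{remark}
\label{rem:iv}
In place of (iv), \cite{kv16} assumes that, for source distributions near $P$, the optimal reproduction distributions have the same support as $q$ and the rate-distortion function is twice continuously differentiable.\footnote{The support condition must refer to every optimizer. Otherwise, duplicating the reproduction letters with the same $\bar\sd$ and a different $w$ would give one problem two different values of $\tV$.} The support condition at $P$ alone implies (iv). Indeed, if \eqref{polytope} had a solution $r\ne q$, then following the ray from $q$ through $r$ to its last nonnegative point would give an optimizer that omits a letter used by $q$.
\end{remark}

\begin{defn}[exotic problem]
The problem is exotic if $\sigma=0$, but $w(a,b)>0$ for some $a$ and some tight $b$.
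\end{defn}
Such a letter has $q(b)=0$. So the problem is not exotic if $\sigma>0$, if no unused letter is tight, or if there is no noise.

For any code, define
\begin{align}
J&=\sum_{i=1}^k\jmath(X_i),&N&=\sum_{i=1}^k\nu(S_i,X_i,Z_i),\\
L&=\sum_{i=1}^k\imath(X_i,Z_i),&\Sigma^2&=\sum_{i=1}^kw(X_i,Z_i).
\end{align}
By \eqref{idef}, $J+N-L=\lambda k(\sd(S^k,Z^k)-d)$, so \eqref{event} is the excess distortion event. Given $(X^k,Z^k)$, the terms of $N$ are independent, centered and bounded by $\beta=\max|\nu|$, and the variance of $N$ is $\Sigma^2$. With $\delta=\sqrt{(\log k)/k}$, we measure the deviation of $\Sigma$ from its nominal value by
\begin{equation}
\Gamma=\sqrt{\log k}\;\big|\Sigma-\sigma\sqrt k\big|,
\end{equation}
and note that
\begin{equation}
\Gamma\le\frac\delta\sigma\,|\Sigma^2-k\sigma^2|\qquad\text{if }\sigma>0. \label{Gamma}
\end{equation}
Call $x^k$ \emph{typical} if its type is within $\delta$ of $P$ in every coordinate. By Hoeffding's inequality, $X^k$ is typical except with probability $2|\mathcal A|/k^2$. Throughout, $k$ is sufficiently large, and constants, including those in $O(\cdot)$, do not depend on $k$, the code or the realization of $(X^k,Z^k)$.

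\section{Converse bounds}
\label{sec:C}
We show that $L$ plus any fixed multiple of $\Gamma$ can hardly exceed $\log M$.

\begin{lemma}
\label{lem:markov}
If $\E{e^{f(\sX,b)}}\le e^c$ for all $b\in\hat{\mathcal S}$, then every code with $M$ messages satisfies, except with probability $1/k$,
\begin{equation}
\sum_{i=1}^kf(X_i,Z_i)\le\log M+kc+\log k.
\end{equation}
\end{lemma}
\begin{proof}
Bounding $P_{U|X^k}$ by $1$, we get
\begin{align}
\E{e^{\sum_if(X_i,Z_i)}}&\le\sum_{m=1}^M\sum_{z^k}P_{Z^k|U}(z^k|m)\prod_{i=1}^k\E{e^{f(\sX,z_i)}}\notag\\
&\le Me^{kc}.
\end{align}
Now apply Markov's inequality.
\end{proof}

By \eqref{KT}, the lemma applies to $f=\imath$ with $c=0$. The next lemma adds $\pm\theta(w-\sigma^2)$ to $\imath$ at a cost that is only quadratic in $\theta$.

\begin{lemma}
\label{lem:perturb}
For each $\tau\in\{-1,1\}$ there are a number $\mu_\tau$ and a function $g_\tau$ with $\E{g_\tau(\sX)}=0$ such that
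\begin{equation}
u_\tau(a,b)=\tau(w(a,b)-\sigma^2)+g_\tau(a)+\mu_\tau(\imath(a,b)-R)
\end{equation}
satisfies, for some constants $C_0,\theta_0>0$ and all $0\le\theta\le\theta_0$,
\begin{equation}
\max_b\E{e^{\imath(\sX,b)+\theta u_\tau(\sX,b)}}\le e^{C_0\theta^2}. \label{perturb}
\end{equation}
\end{lemma}
\begin{proof}
Consider the linear program that maximizes $\sum_br(b)\langle B_b,\tau(w-\sigma^2)\rangle$ over $r\ge0$ on the tight letters, subject to \eqref{polytope}. It is feasible, and by (iv) its value is $0$. Let $-g_\tau(a)$ and $-\mu_\tau$ be optimal dual variables for the constraints in \eqref{polytope}. That the dual value is $0$ means $\E{g_\tau(\sX)}=0$, and dual feasibility means
\begin{equation}
\langle B_b,u_\tau\rangle\le0\quad\text{for every tight }b.
\end{equation}
The expectation in \eqref{perturb} is $\langle B_b,e^{\theta u_\tau}\rangle$. If $b$ is tight, it is at most $1+\theta^2\max u_\tau^2$ for small $\theta$, because $e^y\le1+y+y^2$ for $|y|\le1$. If $b$ is not tight, it is less than $1$ at $\theta=0$, and hence for small $\theta$.
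\end{proof}

\begin{thm}[Converse]
\label{thm:C}
Suppose that the problem is not exotic, and fix $K>0$. There is a constant $C$ such that every code with $|\log M-kR|\le k\delta$ satisfies, except with probability $O(1/k)$,
\begin{equation}
L+K\Gamma\le\log M+C\log k. \label{C}
\end{equation}
\end{thm}
\begin{proof}
Let $0<\theta\le\theta_0$ be such that $|\theta\mu_\tau|\le\frac12$ for both signs. Apply Lemma \ref{lem:markov} to $f=\imath+\theta u_\tau$ for both signs, and keep the inequality in which $\tau(\Sigma^2-k\sigma^2)\ge0$. Except with probability $O(1/k)$,
\begin{align}
&(1+\theta\mu_\tau)(L-\log M)+\theta|\Sigma^2-k\sigma^2|\notag\\
&\le C_0k\theta^2+\log k-\theta\sum_{i}g_\tau(X_i)-\theta\mu_\tau(\log M-kR)\label{Ca}\\
&\le C_0k\theta^2+\log k+O(k\theta\delta)\label{Cb}\\
&=O(k\theta^2+\log k),\label{Cc}
\end{align}
where
\begin{itemize}
\item \eqref{Ca} is Lemma \ref{lem:markov}, rearranged;
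\item \eqref{Cb} holds for typical $X^k$, by $\E{g_\tau(\sX)}=0$ and the assumption on $M$;
\item \eqref{Cc} uses $2k\theta\delta\le k\theta^2+\log k$.
\end{itemize}
Dividing by $1+\theta\mu_\tau\in[\frac12,2]$ gives, uniformly in $\theta$,
\begin{equation}
L+\frac\theta2|\Sigma^2-k\sigma^2|\le\log M+O(k\theta^2+\log k). \label{Ctheta}
\end{equation}
If $\sigma>0$, then \eqref{C} follows from \eqref{Gamma} with $\theta=2K\delta/\sigma$.

If $\sigma=0$, then $w(\cdot,b)=0$ for every tight $b$, because the problem is not exotic. So Lemma \ref{lem:markov} applies with $c=0$ to $f=\imath+\theta_1w$ for a small constant $\theta_1>0$, and gives $L+\theta_1\Sigma^2\le\log M+\log k$. Since $K\Gamma\le\theta_1\Sigma^2+K^2(\log k)/(4\theta_1)$, we again obtain \eqref{C}.
\end{proof}

\section{Achievability bounds}
\label{sec:A}
We now construct a code that makes $L$ close to $\log M$ and $\Gamma$ small, for all typical observations at once.

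\begin{lemma}
\label{lem:cover}
Let $T$ be a joint type of length $k$ such that every $b$ with $T_{\sZ}(b)>0$ is tight and satisfies $\max_a|T_{\sX|\sZ}(a|b)-B_b(a)|\le\eta$. There is a set of
\begin{equation}
\exp\left(k\langle T,\imath\rangle+O(k\eta^2+\log k)\right)
\end{equation}
or fewer words such that every $x^k$ of type $T_{\sX}$ has joint type $T$ with one of them.
\end{lemma}
\begin{proof}
A uniformly drawn word of type $T_{\sZ}$ has joint type $T$ with a given $x^k$ of type $T_{\sX}$ with probability $p\ge(k+1)^{-|\mathcal A||\hat{\mathcal S}|}e^{-kI(T)}$. After $\lceil(1+k\log|\mathcal A|)/p\rceil$ independent draws, the expected number of uncovered $x^k$ is less than $1$. Finally, bounding each divergence on the right of \eqref{identity} by the $\chi^2$-divergence gives $I(T)\le\langle T,\imath\rangle+O(\eta^2)$.
\end{proof}

\begin{thm}[Achievability]
\label{thm:A}
For every $\ell$ with $|\ell-kR|\le k\delta$, there is a deterministic code with $\log M\le\ell+O(\log k)$ such that, whenever $X^k$ is typical,
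\begin{equation}
L\ge\ell,\qquad\Gamma=O(\log k),
\end{equation}
and moreover $\Sigma=0$ if $\sigma=0$. The constants do not depend on $\ell$.
\end{thm}
\begin{proof}
For each typical type $\hat P$, consider the array
\begin{equation}
T_t(a,b)=\hat P(a)W(b|a)+tP(a)\left(W(b|a)-q(b)\right), \label{Tt}
\end{equation}
whose row sums are $\hat P(a)$. The function $t\mapsto\langle T_t,\imath\rangle$ is affine. Its value at $0$ is $R+O(\delta)$, and its slope is the constant
\begin{equation}
R+\sum_aP(a)D(q\|W(\cdot|a))>0.
\end{equation}
Therefore some $t=O(\delta)$ gives $k\langle T_t,\imath\rangle=\ell+\sum_{a,b}|\imath(a,b)|$. Round each entry of $kT_t$ up or down to an integer, preserving the row sums, and call the result $kT$. Then
\begin{equation}
\ell\le k\langle T,\imath\rangle\le\ell+O(1).
\end{equation}
Also, $T(a,b)=0$ if $q(b)=0$, and otherwise $T(a,b)=q(b)B_b(a)+O(\delta)>0$. So $T$ is a joint type with marginal $\hat P$ to which Lemma \ref{lem:cover} applies with $\eta=O(\delta)$.

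Take as the codebook the union of the resulting sets over the at most $(k+1)^{|\mathcal A|}$ typical types, and map each typical $x^k$ to a word with which it has the prescribed joint type. Then $\log M\le\ell+O(\log k)$, $L=k\langle T,\imath\rangle\ge\ell$ and $\Sigma^2=k\langle T,w\rangle=k\sigma^2+O(k\delta)$. If $\sigma>0$, then $\Gamma=O(\log k)$ by \eqref{Gamma}. If $\sigma=0$, then $w$ vanishes on the support of $T$, so $\Sigma=\Gamma=0$.
\end{proof}

\section{Asymptotic analysis}
\label{sec:2order}
For $0<\epsilon<1$, abbreviate $\ell_k=kR+\sqrt{k\tV}\,Q^{-1}(\epsilon)$.

\begin{thm}[Gaussian approximation]
\label{thm:main}
Under assumptions (i)--(iv), if the problem is not exotic, then
\begin{equation}
\log M^\star(k,d,\epsilon)=\ell_k+O(\log k).
\end{equation}
\end{thm}

It remains to see that $\Gamma$ is the price of replacing $N$ by a Gaussian variable of fixed variance. Let $G\sim\mathcal N(0,1)$ be independent of everything else, and let $Y=J+\sigma\sqrt kG$.

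\begin{lemma}
\label{lem:gauss}
There is a constant $K$ such that the excess distortion probability $\epsilon'$ of every code satisfies
\begin{align}
\epsilon'&\ge\Prob{Y>L+K\Gamma}-O(k^{-1/2}),\label{Glower}\\
\epsilon'&\le\Prob{Y>L-K\Gamma}+O(k^{-1/2}).\label{Gupper}
\end{align}
\end{lemma}
\begin{proof}
We prove both bounds conditionally on $(X^k,Z^k)$, so that $J$, $L$, $\Sigma$ and $\Gamma$ are constants.

Suppose first that $\sigma>0$ and $\Sigma\ge\sigma\sqrt k/2$. By the Berry--Esseen theorem, replacing $N$ by $\Sigma G$ changes the probability of \eqref{event} by at most $\beta/\Sigma=O(k^{-1/2})$. Furthermore, $|\Sigma G-\sigma\sqrt kG|\le K\Gamma$ unless $|G|>K\sqrt{\log k}$, which has probability at most $2k^{-K^2/2}$.

In the remaining case, $\Gamma\ge\frac12\sqrt{\log k}\,\max\{\Sigma,\sigma\sqrt k\}$. If $\Sigma=0$, then $N=0$. If not, at most $\Sigma^2/w_0$ terms of $N$ are nonzero, where $w_0$ is the least positive value of $w$, and Hoeffding's inequality gives
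\begin{equation}
\Prob{|N|>K\Gamma/2}\le2k^{-K^2w_0/(32\beta^2)}.
\end{equation}
Likewise, $\mathbb P[|\sigma\sqrt kG|>K\Gamma/2]\le2k^{-K^2/32}$. For large $K$, therefore, $|N-\sigma\sqrt kG|\le K\Gamma$ except with probability $O(k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variable $Y$ is distributed as a sum of $k$ independent copies of $\jmath(\sX)+\sigma G$, which has mean $R$ and variance $\tV$. Hence, for some $c>0$,
\begin{align}
\Prob{Y>\ell_k-\log k}&\ge\epsilon+ck^{-1/2}\log k,\label{Ylower}\\
\Prob{Y>\ell_k+\log k}&\le\epsilon-ck^{-1/2}\log k.\label{Yupper}
\end{align}
This is the Berry--Esseen theorem if $\tV>0$. If $\tV=0$, the two probabilities are $1$ and $0$. Take $K$ from Lemma \ref{lem:gauss}.

For the converse, let $M=\lfloor\exp(\ell_k-(C+1)\log k)\rfloor$, with $C$ from Theorem \ref{thm:C}. For every code with $M$ messages, $L+K\Gamma\le\ell_k-\log k$ except with probability $O(1/k)$. By \eqref{Glower} and \eqref{Ylower}, $\epsilon'>\epsilon$, so $M^\star>M$.

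For the achievability, apply Theorem \ref{thm:A} with $\ell=\ell_k+C'\log k$. If $C'$ is large enough, then $L-K\Gamma\ge\ell_k+\log k$ whenever $X^k$ is typical. By \eqref{Gupper} and \eqref{Yupper}, $\epsilon'<\epsilon$, so $\log M^\star\le\ell_k+O(\log k)$.
\end{proof}

The next result, proved in Appendix \ref{appx:exotic}, settles the case left out of Theorem \ref{thm:main}.

\begin{thm}[Exotic problems]
\label{thm:exotic}
Under assumptions (i)--(iv), suppose that the problem is exotic, and let $\Delta_k=\log M^\star(k,d,\epsilon)-\ell_k$.
\begin{enumerate}[(a)]
\item For all $\epsilon$, $-O(k^{1/3}\log^{2/3}k)\le\Delta_k\le O(\log k)$.
\item If $\V=0$ and $\epsilon\le\frac12$, then $|\Delta_k|=O(\log k)$.
\item If $\V>0$ or $\epsilon>\frac12$, then $\Delta_k\le-ck^{1/3}$ for some $c>0$ and all large $k$.
\end{enumerate}
\end{thm}

Thus the dispersion is always $\tV$, and \eqref{main} fails exactly in case (c). The converse in \cite[Appendix C]{kv16} misses this case because, when $\sigma=0$, it considers only letters in the support of $q$.

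\section{Example: an exotic problem}
\label{sec:ex}
We show that case (c) occurs under the stronger assumptions of \cite{kv16} recalled in Remark \ref{rem:iv}. Let $\mathcal A=\{0,1,?\}$, $P=(\frac14,\frac14,\frac12)$, $\hat{\mathcal S}=\{0,1,*\}$ and
\begin{equation}
\bar\sd=\begin{pmatrix}1&2&3\\2&1&3\\1&1&0\end{pmatrix},
\end{equation}
with rows indexed by $\mathcal A$. The source is $\sS=(\sX,\xi)$, where $\xi=\pm1$ is a fair sign independent of $\sX$, and
\begin{equation}
\sd((a,\xi),b)=\bar\sd(a,b)+\xi\,1\{a\ne{?},\ b=*\}.
\end{equation}
Let $d=1+h$ with $h=(\sqrt2-1)/2$. Then $d_{\min}=\frac12<d<\frac54=d_{\max}$.

For a distribution $\bar P$ near $P$, put $p=\bar P(?)$ and $\rho=h/(1-p-h)<1$, and let
\begin{align}
B_0&=(h/\rho,\ h,\ p),\qquad B_1=(h,\ h/\rho,\ p),\\
B_*&=(h\rho,\ h\rho,\ p/\rho).
\end{align}
Each $B_b(a)$ is $\rho^{\bar\sd(a,b)}$ times a function of $a$. The vectors $B_0$ and $B_1$ are distributions with mean distortion $d$, and $\bar P$ is a mixture of them with weights near $\frac12$. Substituting $p=1-h-h/\rho$ and using $1-2h=2\sqrt2h$, we find that the mass of $B_*$ is
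\begin{equation}
2h\rho+\frac p\rho=1-\frac{h(1-\rho)(\sqrt2\rho-1)^2}{\rho^2}\le1.
\end{equation}
By \eqref{identity}, with $\bar P$ in place of $P$ and $\lambda=-\log\rho$, that mixture is optimal, and every optimizer is a mixture of those $B_b$ that have mass $1$. As $B_*(?)>p=B_0(?)=B_1(?)$, no optimizer uses the letter $*$. So for every $\bar P$ near $P$ the optimizer is unique, its output support is $\{0,1\}$, and the rate-distortion function $H(\bar P)-H(B_0)$ is smooth in $\bar P$. All the assumptions of \cite{kv16} hold.

At $\bar P=P$ we have $\rho=1/\sqrt2$, so the letter $*$ is tight. Since $\sigma=0$ and $w(0,*)=\lambda^2$, the problem is exotic. Finally, $\jmath(0)=\jmath(1)=\jmath(?)+\log(4-2\sqrt2)$, so $\V>0$. By Theorem \ref{thm:exotic}(c), \eqref{main} fails for every $0<\epsilon<1$.

\appendices
\section{Auxiliary results}
\label{appx:aux}
Let $Y_1,\ldots,Y_n$ be independent and centered, with total variance $s^2$.

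\emph{Berry--Esseen theorem} \cite{shevtsova}. If $s>0$, then for all $y$,
\begin{equation}
\Big|\mathbb P\Big[\sum_iY_i>ys\Big]-Q(y)\Big|\le\frac1{s^3}\sum_i\E{|Y_i|^3}.
\end{equation}
The right side is at most $\beta/s$ if $|Y_i|\le\beta$ for all $i$.

\emph{Hoeffding's inequality} \cite{hoeffding}. If each $Y_i$ lies in an interval of length $2\beta$, then $\Prob{|\sum_iY_i|>y}\le2e^{-y^2/(2n\beta^2)}$ for $y\ge0$.

\emph{Linear programming duality} \cite[Chapter 7]{schrijver}. If $v=\max\{c^{\mathsf T}r\colon Ar=y,\ r\ge0\}$ is finite, then some $\zeta$ satisfies $A^{\mathsf T}\zeta\ge c$ and $y^{\mathsf T}\zeta=v$.

\emph{Type counting} \cite[Chapter 2]{ck}. There are at most $(k+1)^{|\mathcal A|}$ types on $\mathcal A$. For a joint type $T$, at most $e^{kH(T_{\sZ})}$ words have type $T_{\sZ}$, and at least $(k+1)^{-|\mathcal A||\hat{\mathcal S}|}e^{k(H(T)-H(T_{\sX}))}$ words have joint type $T$ with a given $x^k$ of type $T_{\sX}$.

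\section{Proof of Theorem \ref{thm:exotic}}
\label{appx:exotic}
\emph{Part (a).} The achievability part of Theorem \ref{thm:main} and the bound \eqref{Ctheta} hold for exotic problems too. Take $\theta=((\log k)/k)^{1/3}$ in \eqref{Ctheta}, and use $K\Gamma\le\theta\Sigma^2/2+K^2(\log k)/(2\theta)$. This yields \eqref{C} with $k^{1/3}\log^{2/3}k$ in place of $\log k$, and the converse concludes as before.

\emph{Part (b).} Here $J=\ell_k=kR$. Suppose that $\log M\le kR-2\log k$. By Lemma \ref{lem:markov} with $f=\imath$, $L\le kR-\log k$ except with probability $1/k$, so $\epsilon'\ge\Prob{N>-\log k}-1/k$. Condition on $(X^k,Z^k)$. If $\Sigma\le\frac12\log k$, then $N>-\log k$ with probability at least $\frac34$, by Chebyshev's inequality. Otherwise $\frac12\log k<\Sigma\le\beta\sqrt k$. Since $Q(-y)\ge\frac12+\frac y{20}$ on $[0,2]$, the Berry--Esseen theorem bounds that probability from below by
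\begin{equation}
Q\Big(-\frac{\log k}\Sigma\Big)-\frac\beta\Sigma\ge\frac12+\frac{\frac1{20}\log k-\beta}{\beta\sqrt k}.
\end{equation}
Hence $\epsilon'>\frac12\ge\epsilon$. The upper bound on $\Delta_k$ is in part (a).

\emph{Part (c).} Let $b_0$ be a tight letter with $\langle B_{b_0},w\rangle>0$. Fix $0<\alpha\le1$ and put $\eta=\alpha k^{-1/3}$. Repeat the proof of Theorem \ref{thm:A} after adding to \eqref{Tt} the array
\begin{equation}
\eta B_{b_0}(a)\left(1\{b=b_0\}-W(b|a)\right),
\end{equation}
whose rows sum to zero. Now $t=O(\eta)$. Column $b_0$ of $T$ is $\eta B_{b_0}+O(1/k)$, and the other nonzero columns are $q(b)B_b+O(\eta)$. So Lemma \ref{lem:cover} applies with $O(\eta)$, and $\Sigma^2=k\eta\langle B_{b_0},w\rangle+O(1)$. We obtain constants $C_1,c_1>0$, independent of $\alpha$, such that for large $k$ and $|\ell-kR|\le k\delta$ there is a code, which we call \emph{risky}, with
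\begin{equation}
\log M\le\ell+C_1\alpha^2k^{1/3},\quad L\ge\ell,\quad\Sigma\ge c_1\sqrt\alpha\,k^{1/3},
\end{equation}
the last two bounds holding for typical $X^k$. By the Berry--Esseen theorem, for fixed $y\ge0$ and uniformly over typical $X^k$,
\begin{equation}
\Prob{N\le-yk^{1/3}\,\big|\,X^k}\ge Q\Big(\frac y{c_1\sqrt\alpha}\Big)-o(1). \label{risky}
\end{equation}

Suppose that $\V=0$ and $\epsilon>\frac12$. Use the risky code with $\ell=kR-2C_1\alpha^2k^{1/3}$. By \eqref{event} and \eqref{risky}, it meets the distortion threshold with probability at least $Q(2C_1\alpha^{3/2}/c_1)-o(1)$, which exceeds $1-\epsilon$ if $\alpha$ is small. Hence $\Delta_k\le-C_1\alpha^2k^{1/3}$.

Suppose that $\V>0$. Let $\alpha=1$, $\gamma=\frac12Q((C_1+1)/c_1)$ and $m=\ell_k-\frac\gamma2k^{1/3}$. Take the union of the code of Theorem \ref{thm:A} with $\ell=m$ and the risky code with $\ell=m-C_1k^{1/3}$, so that $\log M\le m+O(\log k)$. Let $X^k$ be typical. If $J\le m$, the encoder uses the first code, for which $N=0$, and it succeeds. Otherwise it uses the risky code. By \eqref{risky}, it then succeeds with probability at least $\gamma$ provided that $J\le m+k^{1/3}$. Therefore
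\begin{align}
\epsilon'&\le(1-\gamma)\Prob{J>m}+\gamma\,\mathbb P[J>m+k^{1/3}]+O(k^{-2})\notag\\
&=\epsilon-\frac{\gamma\,\varphi(Q^{-1}(\epsilon))}{2\sqrt{\V}}\,k^{-1/6}+O(k^{-1/3}),
\end{align}
where $\varphi$ is the standard Gaussian density, and the last step uses the Berry--Esseen theorem and a first-order expansion of $Q$. So $\epsilon'<\epsilon$, and $\Delta_k\le-\frac\gamma2k^{1/3}+O(\log k)$. \hfill$\square$

\end{document}
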